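# A short proof of the characterisation of locally Feller processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradinaru and Haugomat proved that four properties of a possibly exploding process are equivalent: being Markov and continuous in the starting point, being a time change of a Feller process, solving a well-posed martingale local problem, and agreeing with a Feller process until each exit from a compact set. We give a shorter proof of their full theorem, including the strong Markov property and quasi-continuity. It needs neither their local-to-global theorem, nor their tightness criteria for exploding paths, nor Lumer's perturbation theorem. Dini's theorem supplies a time change whose resolvent vanishes at infinity, and a semicontinuity argument shows that this resolvent is continuous.

## 1. Introduction

### 1.1 Setting

Let $S$ be a locally compact Hausdorff space with a countable base. Let $S^\Delta$ be its one-point compactification, with $\Delta$ isolated if $S$ is compact. Fix a metric $d$ on $S^\Delta$ and put $\rho=d(\cdot,\Delta)$. We write $B\Subset U$ if $B$ lies in a compact subset of $U$.

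Let $C_0$ be the space of continuous functions on $S^\Delta$ that vanish at $\Delta$, with the supremum norm. Let $C=C(S)$, with locally uniform convergence. A *speed* is a continuous function $g:S\to(0,\infty)$.

**Paths.** For a right-continuous path $x:[0,\infty)\to S^\Delta$ and an open set $U\subset S$, put
$$\tau^U(x)=\inf\{t:x[0,t]\not\Subset U\},\qquad \xi=\tau^S .$$
Call a finite time $t\ge 0$ *admissible* for $x$ if $x[0,t)\Subset S$. The space $\Omega=\mathbb D_{\rm loc}(S)$ consists of the right-continuous paths that equal $\Delta$ from time $\xi$ on and have left limits at all positive admissible times. We set $x_\infty=\Delta$.

In the *local Skorokhod topology*, $x^k\to x$ means that for every $t$ admissible for $x$ there are increasing homeomorphisms $\lambda_k$ of $[0,\infty)$ with
$$\sup_{s\le t}\Big(d\big(x_s,x^k_{\lambda_k(s)}\big)+|\lambda_k(s)-s|\Big)\to0. \tag{1.1}$$
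By a diagonal argument, one sequence $(\lambda_k)$ can serve all admissible $t$, which is the formulation in [GH1]. This topology is Polish, and its Borel $\sigma$-field is generated by the coordinates $X_t$ [GH2, Theorem 2.6]. This fact is the framework in which the theorem is stated, and it is the only result we take from [GH1, GH2].

Let $\theta_t$ be the shift, $\mathcal F_t=\sigma(X_s:s\le t)$ and $\mathcal G_t=\mathcal F_{t+}$. Stopping times refer to $(\mathcal G_t)$ unless we say otherwise.

**Families.** A *family* is a collection $P=(P_a)_{a\in S}$ of laws on $\Omega$. We let $P_\Delta$ be the unit mass at the constant path $\Delta$. The family is *Markov* if $P_a(X_0=a)=1$ and, for every Borel set $B\subset\Omega$, the map $a\mapsto P_a(B)$ is measurable and
$$P_a(\theta_t^{-1}B\mid\mathcal F_t)=P_{X_t}(B).$$
It is *Feller* if, in addition, $a\mapsto E_af(X_t)$ belongs to $C_0$ for all $f\in C_0$ and $t\ge0$. We write $P_\mu=\int P_a\,\mu(da)$. Two families *agree until* $\tau^U$ if, for each $a$, they give the same law to $X_{\cdot\wedge\tau^U}$.

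**Time change.** For a speed $g$, put
$$A_s=\int_0^{s\wedge\xi}\frac{dr}{g(x_r)},\qquad \sigma_t=\xi\wedge\inf\{s:A_s\ge t\},\qquad (g\cdot x)_t=x_{\sigma_t}.$$
Each $\sigma_t$ is a stopping time. The clock $A$ is a homeomorphism from $[0,\xi]$ onto $[0,A_\xi]$, so $g\cdot x\in\Omega$ is just $x$ reparametrised. Its lifetime, exit times and admissible times are the images under $A$ of those of $x$, and $(1/g)\cdot(g\cdot x)=x$. We write $g\cdot P$ for the image of a law or a family.

**Martingale local problem.** For $(f,h)\in C_0\times C$, put
$$M^{f,h}_t=f(X_t)-\int_0^th(X_s)\,ds .$$
This is defined at admissible times, and at all times if $h\in C_0$. For $L\subset C_0\times C$, let $\mathcal M(L)$ be the set of laws on $\Omega$ under which $M^{f,h}_{t\wedge\tau^U}$ is a martingale for all $(f,h)\in L$ and all open $U\Subset S$. By right continuity, either filtration may be used. The *domain* of $L$ is its projection to $C_0$, and $gL=\{(f,gh):(f,h)\in L\}$.

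### 1.2 The theorem

**Theorem 1** (Gradinaru–Haugomat [GH1, Theorem 4.5]). *For any family $P$, the following are equivalent.*

1. *$P$ is Markov and $a\mapsto P_a$ is weakly continuous for the local Skorokhod topology.*
2. *$g\cdot P$ is Feller for some speed $g$.*
3. *There is $L\subset C_0\times C$ with dense domain such that, for each $a\in S$, the law $P_a$ is the unique element of $\mathcal M(L)$ starting at $a$.*
4. *For each open $U\Subset S$, the family $P$ agrees until $\tau^U$ with a Feller family.*

*Such a family is called locally Feller. It is strong Markov for $(\mathcal G_t)$. Moreover, for each law $\mu$ on $S^\Delta$, the law $P_\mu$ is quasi-continuous: for all stopping times $\gamma,\gamma_1,\gamma_2,\dots$, we have $X_{\gamma_n}\to X_\gamma$ almost surely on $\{\gamma_n\to\gamma<\infty\}$.*

### 1.3 Previous work and what is new

On compact spaces, the link between martingale problems and Feller processes is classical [SV, EK]. A version for locally compact spaces stated by van Casteren [vC] is false without a further hypothesis; see [GH1, Kü]. Kühn [Kü] proved that version for pseudo-differential operators on $\mathbb R^d$ under a growth condition.

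The only proof of Theorem 1 that I know is the one in [GH1]. The contribution here is a new proof, which replaces its main ingredients as follows.

| Ingredient in [GH1] | Replacement here |
|---|---|
| A time change turns local into global weak convergence [GH2, Prop. 3.8] | Dini's theorem and Fatou's lemma (§3) |
| Lumer's multiplicative perturbation theorem [Lu] | Not needed, since §3 treats all sufficiently slow speeds |
| Gluing and limits of Markov families [GH1, Lemmas A.2, A.3] | Monotone convergence (§3, Step 1) |
| Two tightness criteria on $\Omega$ [GH2, Prop. 2.14, Thm. 2.15] | The ordinary Aldous criterion and a continuous killing map (§5.1) |
| A uniform stopping-time estimate and a separate analysis at explosion [GH1, Lemma 3.6, §A.1] | One submartingale (§5.3) |

Time changes by functions with zeros also disappear from the proof.

The idea of slowing a process near infinity is from [GH1, GH2]. Continuity of time changes in the classical setting was studied by Helland [He]. Testing the Feller property on the resolvent is standard; see [KPS]. The uniqueness, tightness and conditioning arguments in §4, §5.1 and §5.2 follow the classical pattern of [SV, EK] and are written out in full.

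### 1.4 Plan and standard tools

We add two conditions to the list.

5. *For each open $U\Subset S$, the family $P$ agrees until $\tau^U$ with a family satisfying (1).*
6. *There is a speed $g_0$ such that $g\cdot P$ is Feller for every speed $g$ with $g\le g_0$ outside some compact set.*

It suffices to prove
$$(5)\Rightarrow(6),\qquad(2)\Rightarrow(3),\qquad(3)\Rightarrow(1).$$
Indeed, $(1)\Rightarrow(5)$ and $(6)\Rightarrow(2)$ are trivial. For $(6)\Rightarrow(4)$, take a speed $g$ equal to $1$ on $U$ and to $g_0$ outside a compact set; then $g\cdot P$ agrees with $P$ until $\tau^U$. Finally, a Feller family satisfies (2) with $g=1$, and hence satisfies (1). This gives $(4)\Rightarrow(5)$.

We use optional sampling, the existence of left limits of right-continuous submartingales, regular conditional laws, uniqueness of Laplace transforms and basic facts on weak convergence. We also use two textbook theorems.

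**Aldous's criterion** [Ka, Theorems 16.10, 16.11]. Let $\mathbb D$ be the ordinary Skorokhod space of càdlàg paths in the compact space $S^\Delta$. A sequence of laws $P^k$ on $\mathbb D$ is relatively compact if, for every $\varepsilon>0$,
$$\sup_{k,\tau}P^k\big(d(X_\tau,X_{\tau+\delta})\ge\varepsilon\big)\to0\quad\text{as }\delta\downarrow0,$$
where $\tau$ ranges over bounded stopping times.

**Hille–Yosida theorem** [RW, §III.5]. Let $(R_\alpha)_{\alpha>0}$ be operators on a Banach space that satisfy the resolvent equation and $\|\alpha R_\alpha\|\le1$. If their common range is dense, they form the Laplace transform of a strongly continuous contraction semigroup.

## 2. Elementary preliminaries

For compact $K\subset S$, let $\eta^K=\inf\{t:X_t\notin K\}$, which is a stopping time. Put
$$U_n=\{\rho>1/n\},\quad K_n=\{\rho\ge1/n\},\quad\tau_n=\tau^{U_n},\quad\eta_n=\eta^{K_n}.$$
By right continuity, $t<\tau^U(x)$ if and only if $x[0,t]\Subset U$. It follows that $\tau^U$ is an $(\mathcal F_t)$-stopping time, that $\tau_n\le\eta_n\le\tau_{n+1}$, and that $\tau_n\uparrow\xi$. It also follows that the infimum defining $\eta_n$ can be restricted to times $t\le\tau_{n+1}$, and all such finite times are admissible. Since $\rho(X_{\eta_n})\le1/n$,
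$$X_{t\wedge\eta_n}\to X_t\quad\text{for every }t. \tag{2.1}$$

Given continuous functions $c_n\ge0$ on $S$, the locally finite sum
$$1/g=1+\sum_{n\ge1}(3-n\rho)^+c_n \tag{2.2}$$
defines a speed with $gc_n\le1$ on $\{0<\rho\le2/n\}$ for every $n$.

**Lemma 2.**

(a) *If $x^k\to x$ in $\Omega$, then $x^k_s\to x_s$ for almost every $s<\xi(x)$.*

(b) *On $\Omega$, the time $\tau^U$ is lower semicontinuous and $\eta_n$ is upper semicontinuous.*

(c) *For each speed $g$, the map $x\mapsto g\cdot x$ is a homeomorphism of $\Omega$.*

*Proof.* Let $x^k\to x$.

(a) By (1.1), convergence holds at every continuity point $s<\xi(x)$ of $x$.

(b) If $t<\tau^U(x)$, then $x^k[0,\lambda_k(t)]\Subset U$ for large $k$, so $\liminf\tau^U(x^k)\ge t$. If $t>\eta_n(x)$, there is an admissible $s<t$ with $x_s\notin K_n$. For large $k$ we have $x^k_{\lambda_k(s)}\notin K_n$ and $\lambda_k(s)<t$, so $\eta_n(x^k)<t$.

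(c) Let $t$ be admissible for $x$. For large $k$, the sets $x^k[0,\lambda_k(t))$ lie in one compact subset of $S$. By (a) and bounded convergence,
$$\sup_{s\le t}\big|A_{\lambda_k(s)}(x^k)-A_s(x)\big|\to0 .$$
Define $\lambda_k'(A_s(x))=A_{\lambda_k(s)}(x^k)$ for $s\le t$, and extend $\lambda'_k$ with slope one. Then (1.1) holds for $g\cdot x^k$, $g\cdot x$ and $\lambda_k'$ up to time $A_t(x)$. Every admissible time of $g\cdot x$ has this form, so $g\cdot x^k\to g\cdot x$. The inverse map is the time change by $1/g$. ∎

**Lemma 3.**

(a) *For each speed $g$, we have $g\cdot\mathcal M(L)=\mathcal M(gL)$.*

(b) *Let $(f,h)\in L$ with $h\in C_0$. Under any law in $\mathcal M(L)$, the unstopped process $M^{f,h}$ is a martingale, and for $\alpha>0$,*
$$f(X_t)=E\Big[\int_0^\infty e^{-\alpha s}(\alpha f-h)(X_{t+s})\,ds\,\Big|\,\mathcal F_t\Big].$$

*Proof.* (a) A change of variables gives
$$M^{f,gh}_{t\wedge\tau^U}(g\cdot x)=M^{f,h}_{\sigma_t\wedge\tau^U}(x).$$
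Since $\sigma_t\wedge\tau^U\le t\sup_Ug$, optional sampling makes the right side a $(\mathcal G_{\sigma_t})$-martingale under any law in $\mathcal M(L)$. The process $g\cdot X$ is adapted to this filtration. This proves one inclusion, and $1/g$ gives the other.

(b) By (2.1), the martingales $M^{f,h}_{t\wedge\eta_n}$ converge boundedly to $M^{f,h}_t$. Hence, for $F\in\mathcal F_t$, the function $m(s)=E[f(X_{t+s});F]$ is absolutely continuous with derivative $E[h(X_{t+s});F]$. Now integrate $-(e^{-\alpha s}m(s))'$ over $[0,\infty)$. ∎

Let $Q$ be a family that is measurable in $a$ and has $Q_a(X_0=a)=1$. Write
$$T_tf(a)=\int f(X_t)\,dQ_a,\qquad R_\alpha f=\int_0^\infty e^{-\alpha t}T_tf\,dt .$$

**Lemma 4.**

(a) *Let $Y$ be a right-continuous $S^\Delta$-valued process adapted to a filtration $(\mathcal H_t)$. Suppose that, for all $f\in C_0$, $\alpha>0$ and $t\ge0$,*
$$E\Big[\int_0^\infty e^{-\alpha s}f(Y_{t+s})\,ds\,\Big|\,\mathcal H_t\Big]=R_\alpha f(Y_t). \tag{2.3}$$
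*Then, for all $f\in C_0$ and $s,t\ge0$,*
$$E[f(Y_{t+s})\mid\mathcal H_t]=T_sf(Y_t). \tag{2.4}$$

(b) *If $R_\alpha C_0\subset C_0$ for all $\alpha$, the ranges $R_\alpha C_0$ span a dense subspace of $C_0$.*

*Proof.* (a) For $F\in\mathcal H_t$, the functions $s\mapsto E[f(Y_{t+s});F]$ and $s\mapsto E[T_sf(Y_t);F]$ are bounded and right-continuous. They have the same Laplace transform, so they are equal.

(b) As $\alpha\to\infty$, we have $\alpha R_\alpha f\to f$ boundedly and pointwise. A finite signed measure on $S$ that annihilates all the ranges is therefore zero. ∎

As usual, by induction and a monotone class argument, (2.4) determines the law of $Y$ from that of $Y_0$. For the same reason, the Markov property of a family need only be checked in the form (2.4), with $T_sf$ measurable. For a Markov family, the $R_\alpha$ satisfy the resolvent equation, so the ranges in (b) coincide.

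## 3. Slowing down gives a Feller process: (5) ⇒ (6)

Assume (5). Call a bounded function $H$ on $\Omega$ *local* if $H(x)=H(x_{\cdot\wedge\tau^U})$ for some open $U\Subset S$. Its expectation can be computed with a family satisfying (1). The portmanteau theorem therefore gives the following principle.

> (∗) If $H$ is local and lower (upper) semicontinuous, then $a\mapsto E_aH$ is lower (upper) semicontinuous on $S$.

**Step 1: $P$ is Markov.** Clearly $P_a(X_0=a)=1$. For $0\le f\in C_0$ and $F\in\mathcal F_t$,
$$E_a\big[f(X_{t+s});\,F,\ t+s<\tau_n\big]=E_a\Big[E_{X_t}\big[f(X_s);\,s<\tau_n\big];\,F,\ t<\tau_n\Big].$$
Indeed, this holds for every Markov family, and both sides involve only paths stopped at $\tau_n$. For the same reason, the inner expectation is a measurable function of the starting point. Let $n\to\infty$. Since $\tau_n\uparrow\xi$ and $f(\Delta)=0$, monotone convergence gives the Markov property.

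**Step 2: choice of the speed.** Consider the compact shells $B_n$ and their neighbourhoods $V_n\Subset S$ given by
$$B_n=\Big\{\tfrac1{n+1}\le\rho\le\tfrac1n\Big\},\qquad V_n=\Big\{\tfrac1{n+2}<\rho<\tfrac2n\Big\}.$$
By Lemma 2(b) and (∗), the function $a\mapsto P_a(\tau^{V_n}\le\delta)$ is upper semicontinuous. On $B_n$ it decreases to $0$ as $\delta\downarrow0$. Dini's theorem gives $\delta_n>0$ with
$$P_a(\tau^{V_n}\le\delta_n)\le1/n\qquad(a\in B_n).$$
By (2.2), there is a speed $g_0$ with $g_0\le\delta_n/n$ on $V_n$ for every $n$.

Fix any speed $g$ with $g\le g_0$ outside a compact set. Put $Y=g\cdot X$, and let $T_t$ and $R_\alpha$ be the operators of $Q=g\cdot P$. Fix $\alpha>0$ and $0\le f\in C_0$, and put $u=R_\alpha f$.

For large $n$ and $a\in B_n$, the process $Y$ stays in $V_n$ throughout $[0,n]$ with $P_a$-probability at least $1-1/n$. Hence
$$\alpha u(a)\le\sup_{V_n}f+\|f\|\big(1/n+e^{-\alpha n}\big).$$
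Thus $u$ vanishes at infinity:
$$\varepsilon_n:=\sup_{S^\Delta\setminus K_n}u\to0. \tag{3.1}$$

**Step 3: $u$ is continuous.** For $s\in[0,\infty]$, put
$$I_s=\int_0^{A_s}e^{-\alpha t}f(Y_t)\,dt .$$
This is bounded and continuous in $s$, and depends only on $X$ before time $s$. We have $u(a)=E_aI_\infty$ and $I_\infty-I_s=e^{-\alpha A_s}I_\infty\circ\theta_s$. By Step 1,
$$E_a[I_\infty-I_\tau\mid\mathcal F_\tau]=e^{-\alpha A_\tau}u(X_\tau) \tag{3.2}$$
for every $(\mathcal F_t)$-stopping time $\tau$ with countably many values. Both sides vanish on $\{\tau\ge\xi\}$.

Apply (3.2) to the first time in $\{0,2^{-j},2\cdot2^{-j},\dots\}$ at which $X\notin K_n$. As $j\to\infty$, these times decrease to $\eta_n$, because $K_n$ is closed and paths are right-continuous. We obtain
$$0\le u(a)-E_aI_{\eta_n}\le\varepsilon_n\qquad(a\in S). \tag{3.3}$$

The functionals
$$I_{\tau_n}=\int_0^{\tau_n(Y)}e^{-\alpha t}f(Y_t)\,dt,\qquad I_{\eta_n}=\int_0^{\eta_n(Y)}e^{-\alpha t}f(Y_t)\,dt$$
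are local, since they depend only on $X$ stopped at $\tau_{n+1}$. By Lemma 2 and Fatou's lemma, the first is lower semicontinuous and the second is upper semicontinuous. (The integrands lie between $0$ and $\|f\|e^{-\alpha t}$.)

Now use (∗). The function $u(a)=\sup_nE_aI_{\tau_n}$ is lower semicontinuous. By (3.3), it is also a uniform limit of upper semicontinuous functions. So $u$ is continuous on $S$, and $u\in C_0$ by (3.1). By linearity, $R_\alpha C_0\subset C_0$.

**Step 4: $Q$ is Feller.** Since $u$ is continuous, approximation strictly from above by dyadic times extends (3.2) to every stopping time $\tau$, with $\mathcal G_\tau$ in place of $\mathcal F_\tau$. Take $\tau=\sigma_t$. On $\{t<A_\xi\}$ we have $A_{\sigma_t}=t$, and elsewhere $Y$ equals $\Delta$ from time $t$ on. So (2.3) holds with $\mathcal H_t=\mathcal G_{\sigma_t}$, and $Q$ is Markov by Lemma 4(a).

By Lemma 4(b) and the Hille–Yosida theorem, $(R_\alpha)$ is the Laplace transform of a strongly continuous semigroup $(\widetilde T_t)$ on $C_0$. The right-continuous functions $t\mapsto T_tf(a)$ and $t\mapsto\widetilde T_tf(a)$ have the same Laplace transform. Hence $T_tf=\widetilde T_tf\in C_0$. ∎

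## 4. The martingale problem of a Feller family: (2) ⇒ (3)

Let $Q=g\cdot P$ be Feller. By dominated convergence, $R_\alpha C_0\subset C_0$. Put
$$G=\{(R_\alpha f,\ \alpha R_\alpha f-f):\alpha>0,\ f\in C_0\}\subset C_0\times C_0 .$$
Its domain is dense by Lemma 4(b).

Differentiating $T_tR_\alpha f=e^{\alpha t}\int_t^\infty e^{-\alpha s}T_sf\,ds$ shows that
$$T_tu-u=\int_0^tT_sh\,ds\qquad\text{for }(u,h)\in G.$$
By the Markov property, $M^{u,h}$ is a $Q_a$-martingale. Thus $Q_a\in\mathcal M(G)$.

Conversely, under any law in $\mathcal M(G)$, Lemma 3(b) says that $X$ satisfies (2.3). If this law starts at $a$, it equals $Q_a$ by Lemma 4(a). By Lemma 3(a), condition (3) holds with $L=(1/g)G$. ∎

## 5. Consequences of well-posedness: (3) ⇒ (1) and the last assertions

### 5.1 Continuity

**Proposition 5.** *If $L\subset C_0\times C$ has dense domain, then $\mathcal M(L)$ is compact.*

*Proof.* Replacing $L$ by a countable dense subset $\{(f_n,h_n)\}$ does not change $\mathcal M(L)$, because the stopped martingale identities pass to limits in $C_0\times C$. Formula (2.2) with $c_n=|h_n|/\rho$ gives a speed $g$ with $gh_n\in C_0$ for all $n$. By Lemmas 2(c) and 3(a), we may replace $L$ by $gL$. So assume that every $h_n$ belongs to $C_0$.

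Let $(P^k)$ be a sequence in $\mathcal M(L)$. By Lemma 3(b), each $M^{f_n,h_n}$ is a $P^k$-martingale, so it almost surely has left limits. The $f_n$ separate the points of the compact space $S^\Delta$. Hence $X$ almost surely has left limits in $S^\Delta$, and we may regard $P^k$ as a law on $\mathbb D$.

*Tightness on $\mathbb D$.* For $\varphi\in C_0$ and a bounded stopping time $\tau$,
$$\big|E^k[\varphi(X_{\tau+\delta})-\varphi(X_\tau)\mid\mathcal G_\tau]\big|\le w_\varphi(\delta):=\inf_n\big(2\|\varphi-f_n\|+\delta\|h_n\|\big).$$
By density, $w_\varphi(\delta)\to0$ as $\delta\downarrow0$. The identity $(q-p)^2=(q^2-p^2)-2p(q-p)$ gives
$$E^k\big[(\varphi(X_{\tau+\delta})-\varphi(X_\tau))^2\big]\le w_{\varphi^2}(\delta)+2\|\varphi\|w_\varphi(\delta).$$
Given $\varepsilon>0$, compactness provides finitely many $\varphi_i\in C_0$ with $\sum_i(\varphi_i(a)-\varphi_i(b))^2\ge1$ whenever $d(a,b)\ge\varepsilon$. So Aldous's criterion applies, and a subsequence of $(P^k)$ converges to a law $P'$ on $\mathbb D$.

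*The limit.* Each $M=M^{f_n,h_n}$ is a $P'$-martingale. To see this, take $\varphi_i\in C(S^\Delta)$ and times $s_1,\dots,s_m\le s<t$ outside the countable set of fixed discontinuities of $P'$. The function $(M_t-M_s)\prod_i\varphi_i(X_{s_i})$ is bounded and $P'$-almost surely continuous, so its $P'$-expectation is zero. Right continuity removes the restriction on the times.

*Return to $\Omega$.* Define $\kappa:\mathbb D\to\Omega$ by replacing a path by $\Delta$ from time $\xi$ on. If $y[0,t)\Subset S$, then $\kappa y=y$ on $[0,t]$.

The map $\kappa$ is continuous. Indeed, let $y^k\to y$ in $\mathbb D$, so that (1.1) holds for all times, and let $t$ be admissible for $\kappa y$. Then $y[0,t)\Subset S$, and $y^k[0,\lambda_k(t))\Subset S$ for large $k$. So $\kappa$ changes none of the values appearing in (1.1).

Since $\kappa$ is the identity on $\mathbb D\cap\Omega$, our subsequence converges on $\Omega$ to the image law $\kappa P'$. Since $\kappa$ does not change a path on $[0,\tau^U]$ when $U\Subset S$, optional stopping gives $\kappa P'\in\mathcal M(L)$. ∎

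Assume (3) for the rest of this section. The coordinate $X_0$ is continuous on $\Omega$. So if $a_k\to a$, every limit point of $(P_{a_k})$ is a solution starting at $a$, and therefore equals $P_a$. By Proposition 5, $P_{a_k}\to P_a$. In particular, $a\mapsto P_a(B)$ is measurable for Borel $B$.

### 5.2 The strong Markov property

By optional stopping, membership in $\mathcal M(L)$ need only be checked for $U=U_n$ with $n$ large.

First, any law in $\mathcal M(L)$ with initial distribution $\mu$ equals $P_\mu$. Indeed, membership is expressed by countably many identities
$$E\big[M^{f,h}_{t\wedge\tau_n}-M^{f,h}_{s\wedge\tau_n};\,B\big]=0.$$
Here $(f,h)$ runs through a countable dense subset of $L$, the times $s<t$ are rational, and $B$ runs through a countable algebra generating $\mathcal F_s$. Each identity also holds conditionally on $X_0$. So for $\mu$-almost every $a$, the conditional law given $X_0=a$ is a solution starting at $a$, and hence equals $P_a$.

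Now let $\tau$ be a stopping time. Take $m\ge1$ and $F\in\mathcal G_\tau$ with $F\subset\{\tau<m\wedge\tau_m\}$ and $P_a(F)>0$. For $n\ge m$ we have $\tau+\tau_n\circ\theta_\tau=\tau_n$ on $F$. Thus, for $(f,h)\in L$, the martingale $N_t=M^{f,h}_{t\wedge\tau_n}$ satisfies
$$(N_t-N_s)\circ\theta_\tau=N_{\tau+t}-N_{\tau+s}\quad\text{on }F.$$
By optional sampling, the law of $\theta_\tau X$ under $P_a(\cdot\mid F)$ belongs to $\mathcal M(L)$. The previous paragraph gives
$$P_a(F\cap\theta_\tau^{-1}B)=E_a\big[P_{X_\tau}(B);F\big].$$
The events $\{\tau<m\wedge\tau_m\}$ increase to $\{\tau<\xi\}$, and on $\{\tau\ge\xi\}$ the identity is trivial. This proves the strong Markov property and completes the proof of (1).

### 5.3 Quasi-continuity

Take $(f,h)\in L$ and $\varepsilon>0$. Put $\psi=(f-\varepsilon)^+$, and let $c\ge0$ bound $|h|$ on the compact set $K=\{f\ge\varepsilon\}$. By right continuity, $f(X_{\eta^K})\le\varepsilon$, and so $f(X_{t\wedge\eta^K})\le\varepsilon+\psi(X_t)$. Optional stopping gives
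$$f(a)\le E_af(X_{t\wedge\eta^K})+ct\le\varepsilon+E_a\psi(X_t)+ct .$$
Hence $\psi(a)\le E_a\psi(X_t)+ct$ for all $a\in S^\Delta$. By the Markov property,
$$\psi(X_t)+ct\ \text{ is a right-continuous }P_\mu\text{-submartingale}. \tag{5.1}$$
These functions $\psi$ are dense among the nonnegative functions in $C_0$, so countably many of them separate the points of $S^\Delta$. Therefore $X$ almost surely has left limits in $S^\Delta$ at all finite positive times.

Let $\gamma_n$ and $\gamma$ be stopping times, and fix an integer $t$. The stopping times $\zeta_n=t\wedge\inf_{m\ge n}\gamma_m$ increase to a stopping time $\zeta$, and $Z=\lim_nX_{\zeta_n}$ exists almost surely. For $0\le\varphi\in C_0$, (5.1) gives
$$E_\mu\big[\varphi(X_{\zeta_n})\big(\psi(X_\zeta)-\psi(X_{\zeta_n})\big)\big]\ge-c\|\varphi\|\,E_\mu[\zeta-\zeta_n].$$
Letting $n\to\infty$ and then using density, we get
$$E_\mu[\varphi(Z)\psi(Z)]\le E_\mu[\varphi(Z)\psi(X_\zeta)]\qquad\text{for all nonnegative }\varphi,\psi\in C_0 .$$
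Let $\varphi=\psi$ increase to the indicator of an open set $V\subset S$. This yields $P_\mu(Z\in V,\ X_\zeta\notin V)=0$. Using a countable base, we obtain $X_\zeta=Z$ almost surely on $\{Z\in S\}$. If $Z=\Delta$, then $\zeta\ge\xi$, so again $X_\zeta=Z$.

On $\{\gamma_n\to\gamma<t\}$ we have $\zeta=\gamma$. If $\gamma_n\ge\gamma$ for all large $n$, then $X_{\gamma_n}\to X_\gamma$ by right continuity. Otherwise $\zeta_n<\gamma$ for every $n$, so $X_{\gamma-}=Z=X_\gamma$, and again $X_{\gamma_n}\to X_\gamma$. Since $t$ is arbitrary, **Theorem 1 is proved.** ∎

## 6. Two by-products

This section is not needed for Theorem 1. It derives two more results of [GH1] from the same argument.

**Corollary 6** (the first equivalence in [GH1, Theorem 4.8]). *A family $P$ is Feller if and only if it is locally Feller and $P_a(X_t\in K)\to0$ as $a\to\Delta$, for every $t$ and every compact $K\subset S$.*

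*Proof.* Necessity follows from (2) with $g=1$ and from bounding $1_K$ by a function in $C_0$. Conversely, the condition gives (3.1) for $g=1$ by dominated convergence. Steps 3 and 4 of §3 use nothing else about $g$. ∎

The *generator* of a locally Feller family is the set of all $(f,h)\in C_0\times C$ such that every $P_a$ belongs to $\mathcal M(\{(f,h)\})$. It contains the set $L$ of (3). So it has dense domain, and by §5.2 its solutions are exactly the laws $P_\mu$. Write $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$.

**Corollary 7** ([GH1, Theorem 4.13]). *For $n\in\bar{\mathbb N}$, let $P^n$ be locally Feller and let $L_n\subset C_0\times C$. Suppose that $\overline{L_n}$ is the generator of $P^n$ for finite $n$. Suppose also that $L_\infty$ has dense domain and that its solutions are exactly the laws $P^\infty_\mu$. Then the following are equivalent.*

(i) *The map $(n,\mu)\mapsto P^n_\mu$ is continuous on $\bar{\mathbb N}\times\mathcal P(S^\Delta)$.*

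(ii) *$P^n_{a_n}\to P^\infty_a$ whenever $a_n\to a$ in $S$.*

(iii) *Every element of $L_\infty$ is the limit in $C_0\times C$ of a sequence $(f_n,h_n)\in L_n$.*

*Proof.* We work on $\widehat S=\bar{\mathbb N}\times S$. A function in $C_0(\widehat S)$ or $C(\widehat S)$ is a convergent sequence in $C_0$ or $C$, together with its limit. Let $\widehat P^n_\mu$ be the law $P^n_\mu$ placed on the sheet $\{n\}\times S$. By (1.1), placing a path on a sheet is jointly continuous in the path and the sheet. Projecting paths from $\widehat S$ to $S$ is also continuous.

The implication (i) ⇒ (ii) is trivial.

Assume (ii). The family $(\widehat P^n_a)$ on $\widehat S$ satisfies (1), and hence satisfies (6) with some $g_0$. Given $(f,h)\in L_\infty$, put
$$g=\frac{\rho}{1+|h|}\wedge\min_{n\in\bar{\mathbb N}}g_0(n,\cdot),\qquad\varphi=f-gh\in C_0,\qquad f_n=R^n_1\varphi,$$
where $R^n$ is the resolvent of $g\cdot P^n$. By (6), each $g\cdot P^n$ is Feller and $f_n\to f_\infty$ in $C_0$. By Lemma 3, $f_\infty=f$. By §4, the pair $(f_n,(f_n-\varphi)/g)$ belongs to $\overline{L_n}$ for finite $n$. These pairs converge to $(f,h)$, which gives (iii).

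Assume (iii). Let $\widehat L$ consist of the pairs in $C_0(\widehat S)\times C(\widehat S)$ whose restriction to each sheet $n$ lies in $L_n$. By (iii), every element of $L_\infty$ extends to such a pair. We may also replace its restrictions to finitely many sheets $n<\infty$ by arbitrary elements of the corresponding $L_n$. Thus $\widehat L$ has dense domain and restricts onto each $L_n$.

Let $(n_k,\mu_k)\to(n,\mu)$. The laws $\widehat P^{n_k}_{\mu_k}$ lie in $\mathcal M(\widehat L)$, which is compact by Proposition 5. For every closed neighbourhood $J$ of $n$, the paths with values in $(J\times S)\cup\{\Delta\}$ form a closed set. So every limit point is carried by paths that stay on sheet $n$ until their lifetime. Its projection belongs to $\mathcal M(L_n)$ and has initial law $\mu$, so it equals $P^n_\mu$. This gives (i). ∎

## References

Result numbers for [GH1] and [GH2] refer to the arXiv versions.

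[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[GH1] M. Gradinaru and T. Haugomat, Locally Feller processes and martingale local problems, arXiv:1706.04880.

[GH2] M. Gradinaru and T. Haugomat, Local Skorokhod topology on the space of cadlag processes, arXiv:1706.03669.

[He] I. S. Helland, Continuity of a class of random time transformations, *Stochastic Process. Appl.* 7 (1978), 79–99.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[KPS] V. Kostrykin, J. Potthoff and R. Schrader, A note on Feller semigroups and resolvents, arXiv:1102.3979.

[Kü] F. Kühn, On martingale problems and Feller processes, *Electron. J. Probab.* 23 (2018), no. 13, 1–18.

[Lu] G. Lumer, Perturbation de générateurs infinitésimaux du type « changement de temps », *Ann. Inst. Fourier* 23 (1973), no. 4, 271–279.

[RW] L. C. G. Rogers and D. Williams, *Diffusions, Markov Processes and Martingales*, Vol. 1, 2nd ed., Cambridge University Press, 2000.

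[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[vC] J. A. van Casteren, On martingales and Feller semigroups, *Results Math.* 21 (1992), 274–288.
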